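\documentclass[reprint,aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\one}{\bm{1}}

\begin{document}

\title{Capillary breakup of a Moiré droplet in an arbitrarily weak twisted-bilayer optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recent simulations found that a self-bound Bose mixture shows an enhanced Moiré pattern in a twisted-bilayer optical lattice about one recoil energy deep. For the same energy functional, we prove that the contrast can reach unity in an arbitrarily weak lattice. At small twist angle $\theta$, a large droplet undergoes a first-order transition from a uniform liquid to separate drops on the Moiré sites, and the contrast jumps from zero to one. The critical depth scales as $V_c\propto\sqrt{\theta}$. Its coefficient contains a universal geometric constant, which we confine between $1.163$ and $1.167$. Well above the threshold, the cloud size grows at least as the $2/3$ power of the depth, although the liquid keeps its density. We also show that at any fixed depth the small-angle binding energy stays above an explicit fraction of its free-space value, a fraction that tends to $\sqrt e/2$ in deep lattices.
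\end{abstract}
\maketitle

A small twist between two periodic structures creates a long length scale that can be tuned at will. This has led to correlated phases in bilayer graphene\cite{Cao} and to the localization of light in photonic lattices\cite{Photonic}. For ultracold atoms the two layers can be two spin states in separately rotated optical lattices\cite{proposal1,proposal2}, as realized in Ref.~\cite{Meng}. Studies of repulsive bosons have shown that interactions give this system many phases, and that they can produce a Moiré structure even without inter-layer tunneling\cite{He,Tian,Santos}.

With inter-species attraction, a Bose mixture forms a liquid stabilized by quantum fluctuations\cite{Petrov,PA,Cabrera,Semeghini}. Such droplets can be split by a one-dimensional lattice\cite{split1}, by a barrier\cite{split2} or by thermal fluctuations\cite{split3}. Luo, Zhang and Cui\cite{LZC} recently placed this liquid in a twisted-bilayer lattice and introduced the \textit{Moiré droplet}. Their simulations at $\theta=5.21^\circ$ show a clear pattern at a depth $V_0$ of one recoil energy $E_R$. The contrast rises continuously with $V_0$ while the cloud spreads, which they attribute to weakened binding. These findings leave two questions open. How weak can the lattice be and still imprint a full pattern? And must a spreading droplet lose its binding?

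In this work we answer both questions analytically at small twist angle. We prove that the contrast of a large droplet tends to a step function of $V_0$, with the step at $V_c\propto\sqrt\theta$. Unit contrast therefore requires no minimal depth. The step is a capillary transition: the liquid breaks into drops once the gain from aligning the two layers pays for the new surface. We find the threshold, including its coefficient, from matching upper and lower bounds on the energy, with no ansatz for the density. The breakup spreads the cloud while the density and the binding energy are unchanged to leading order. Finally, we bound the binding energy at arbitrary depth. Complete proofs are given in the Supplementary Materials.

We use the two-dimensional functional of Ref.~\cite{LZC} ($\hbar=1$),
\begin{align}
E=\int d^2r\Big\{&\sum_\sigma\Big(\frac{|\nabla\psi_\sigma|^2}{2m}+V_\sigma n_\sigma\Big)+\sum_{\sigma\sigma'}\frac{g_{\sigma\sigma'}}{2}n_\sigma n_{\sigma'}\nonumber\\
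&+\frac{mf^2}{8\pi}\Big(\ln\frac f\Delta+\frac12\Big)\Big\}. \label{E}
\end{align}
Here $n_\sigma=|\psi_\sigma|^2$, $f=g_{\up\up}n_\up+g_{\dn\dn}n_\dn$ and $g_{\sigma\sigma}>0>g_{\up\dn}$. For scattering lengths $a_{\sigma\sigma'}$ and an axial trap length $l_z$, one has $g_{\sigma\sigma'}=\sqrt{8\pi}a_{\sigma\sigma'}/(ml_z)$ and $\Delta=0.905/(\pi ml_z^2)$. The lattices are
\begin{equation}
V_\sigma=V_0+v_\sigma,\qquad v_\sigma=-\frac{V_0}{2}\sum_{j=1,2}\cos(\bm G_{\sigma j}\cdot\bm r),
\end{equation}
where $\bm G_{\sigma1}$ and $\bm G_{\sigma2}$ are $2k\hat x$ and $2k\hat y$ rotated by $\mp\theta/2$ for $\sigma=\up,\dn$. The lattice spacing is $a=\pi/k$, the recoil energy is $E_R=k^2/2m$, and the Moiré wave number is $q=2\pi/a_M=4k\sin(\theta/2)$. The angle need not be commensurate.

We take $N_\sigma=c_\sigma N$ atoms in each state, with $c_\up+c_\dn=1$ and
\begin{equation}
\frac{c_\up}{c_\dn}=\frac{1+|g_{\up\dn}|/g_{\up\up}}{1+|g_{\up\dn}|/g_{\dn\dn}}. \label{ratio}
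\end{equation}
This is the most strongly bound composition. It reduces to the usual locked ratio $\sqrt{g_{\dn\dn}/g_{\up\up}}$\cite{Petrov} at the mean-field collapse point. Put $\bar g=\sum_\sigma g_{\sigma\sigma}c_\sigma$ and $p_\sigma=g_{\sigma\sigma}c_\sigma/\bar g$. The free liquid has density $n_0=f_0/\bar g$ and binding energy per atom $b=m\bar gf_0/8\pi$, where
\begin{equation}
\ln\frac{f_0}{\Delta}=-\frac32-\frac{4\pi}{m\bar g^2}\sum_{\sigma\sigma'}g_{\sigma\sigma'}c_\sigma c_{\sigma'}. \label{f0}
\end{equation}
In the variables $u_\sigma=n_\sigma/(c_\sigma n_0)$ and $s=p_\up u_\up+p_\dn u_\dn$, the interaction energy density is exactly $bn_0[W(u)-s]$, with
\begin{equation}
\begin{split}
W(u)&=K(u_\up-u_\dn)^2+w(s),\\
w(s)&=s\,(s\ln s-s+1).
\end{split}\label{W}
\end{equation}
The constant $K\simeq c_\up c_\dn f_0/2b$, given exactly in Eq.~(\ref{K}), is large in a dilute liquid. We only need $K>1/8$. The function $W\ge0$ vanishes just in the vacuum and in the liquid, $u=\one\equiv(1,1)$. An interface between the two costs an energy $n_0\tau$ per unit length, where $\tau\simeq0.42\sqrt{b/2m}$ for large $K$.

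A weak lattice corrugates each component on the scale $a$. Where the two corrugations are out of step, they pay the spin energy proportional to $K$. This dependence of the mixing energy on spin-dependent lattices was used by Ali and Saito for repulsive mixtures\cite{AS}. Here the twist makes it vary in space, and each atom of the liquid feels a potential $-Uh$, with
\begin{equation}
h=\cos qx+\cos qy,\qquad U\simeq\frac{c_\up c_\dn f_0\,V_0^2}{16E_R(2E_R+f_0)}. \label{U}
\end{equation}
This form of $U$ holds near the collapse point for $b\ll f_0,E_R$. The theorems below use the exact coefficient, Eq.~(\ref{Uexact}).

The competition between alignment and surface tension is thus set by a single number,
\begin{equation}
\Lambda=\frac{U}{\tau q}\propto\frac{V_0^2}{\sin(\theta/2)}.
\end{equation}
In the coordinates $(X,Y)=q\bm r$, the better aligned half of a Moiré cell is the diamond $D=\{|X|+|Y|<\pi\}$, on which $h>0$. For sets $\Omega\subset D$ of area $|\Omega|$ and perimeter $\Per\Omega$, define
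\begin{equation}
\begin{split}
\kappa&=\sup_\Omega\frac{\int_\Omega h}{\Per\Omega},\\
\lambda(\Lambda)&=\max\Big\{0,\ \sup_\Omega\frac{\Lambda\int_\Omega h-\Per\Omega}{|\Omega|}\Big\}.
\end{split}\label{kl}
\end{equation}
These are weighted Cheeger problems\cite{Strang,Cheeger}. We show that
\begin{equation}
1.163<\kappa<1.167. \label{kappa}
\end{equation}
The critical depth $V_c$ is defined by $\kappa\Lambda=1$, so that $\kappa\Lambda=(V_0/V_c)^2$. The expressions above for $\tau$ and $U$ give
\begin{equation}
\frac{V_c}{E_R}\simeq3.4\Big(\frac{b}{E_R}\Big)^{1/4}\Big(\frac{1+2E_R/f_0}{c_\up c_\dn}\Big)^{1/2}\sqrt\theta. \label{Vc}
\end{equation}

To measure the pattern, let $N_+$ and $N_-$ count the atoms in the regions $h>0$ and $h<0$, and set
\begin{equation}
{\cal C}=\frac{N_+-N_-}{N}.
\end{equation}
The two regions have equal area in each cell. Hence ${\cal C}$ is a lower bound on the contrast $(n_{\max}-n_{\min})/(n_{\max}+n_{\min})$ of Ref.~\cite{LZC}, averaged over cells with their atom numbers as weights. Our main result is the following.

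\textit{Theorem 1.} Fix $m,k,\Delta$ and $g_{\sigma\sigma'}$. Let $\theta\to0$, $V_0\to0$ and $N/(n_0a_M^2)\to\infty$, at any relative rates such that $V_0/V_c$ has a limit in $[0,\infty]$. Then the ground-state energy is
\begin{equation}
\frac{E_{\min}}{N}=V_0-e_2-b-\tau q\,\lambda(\Lambda)+o(\tau q+U), \label{main}
\end{equation}
where $e_2\propto V_0^2$ is the angle-independent shift in Eq.~(\ref{Uexact}). All states whose energy per atom is within $o(\tau q+U)$ of this value satisfy
\begin{equation}
{\cal C}\to\begin{cases}0,&\lim V_0/V_c<1,\\ 1,&\lim V_0/V_c>1.\end{cases}\label{step}
\end{equation}

The function $\lambda$ vanishes for $\kappa\Lambda\le1$ and is at least $\sqrt{2/\pi}\,(\kappa\Lambda-1)$ beyond that point. The limiting energy therefore has a kink at $V_c$, and the transition is of first order. One might expect the liquid first to open holes at the misaligned points, or to form stripes. Neither phase intervenes. A reflection that exchanges the two halves of the cell reverses the sign of $h$, and it turns any favorable pattern into a drop inside $D$ that is at least as favorable.

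The step relies on self-binding. Consider instead a miscible mean-field gas filling a box of whole Moiré cells, with free boundary conditions and fixed mean density. Comparison with the uniform state gives $\int(\frac12\sum g_{\sigma\sigma'}\delta n_\sigma\delta n_{\sigma'}+\sum v_\sigma\delta n_\sigma)\le0$. The quadratic form is positive definite, so ${\cal C}=O(V_0)$ at every angle. At $V_0=2V_c$, for example, the contrast of the gas tends to zero with $\theta$, while that of the droplet tends to one.

For the $^{39}$K mixture of Ref.~\cite{LZC}, $(a_{\up\up},a_{\up\dn},a_{\dn\dn})=(35,-53,73)$ Bohr radii, $l_z=80$ nm and $a=384.5$ nm. Equation (\ref{ratio}) gives $c_\up/c_\dn=1.457$, within one percent of the ratio used there. The other formulas give $f_0\approx1.75E_R$, $b\approx0.012E_R$, $K\approx19$ and
\begin{equation}
V_c\approx3.3\sqrt\theta\,E_R,
\end{equation}
with $\theta$ in radians. This is $0.44E_R$ at $1^\circ$ and $0.31E_R$ at $0.5^\circ$. A disk of radius $0.29a_M$ nearly attains $\kappa$; at $1^\circ$ it holds about $5\times10^4$ atoms. At $5.21^\circ$ the formula extrapolates to $1.0E_R$, the depth at which Ref.~\cite{LZC} displays its pattern. At that angle, however, the radius of the disk is comparable to the interface width $(2mb)^{-1/2}\approx3a$, and the simulated cloud covers few cells. The comparison is only qualitative, and the limit (\ref{step}) does not conflict with the smooth curves found there.

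We next turn to the spreading of the cloud. Let $\bar\sigma$ be its root-mean-square radius, and let $\sigma_0=\sqrt{N/2\pi n_0}$ be that of a flat-top disk of free liquid.

\textit{Theorem 2.} In the setting of Theorem 1, suppose that $\Lambda$ tends to a finite value above $1/\kappa$. There is a set $\Omega_*$, depending only on this value and lying strictly inside $D$, such that all but $o(N)$ atoms sit in the Moiré translates of $\Omega_*$ at density $n_0[1+o(1)]$. Moreover,
\begin{equation}
\liminf\frac{\bar\sigma}{\sigma_0}\ge\frac{2\pi}{\sqrt{|\Omega_*|}}>\sqrt2. \label{size}
\end{equation}
For large $\Lambda$ one has $|\Omega_*|\simeq\pi(4/\Lambda)^{2/3}$, and the bound becomes $2\sqrt\pi(\Lambda/4)^{1/3}\approx2.1\,(V_0/V_c)^{2/3}$.

In this regime the cloud expands because each cell holds fewer atoms, so that more cells must be occupied. The expansion factor can be arbitrarily large, while by Eq.~(\ref{main}) the binding energy per atom tends to $b$.

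Binding also survives in strong lattices. Let $E_0$ be the bottom of the single-particle spectrum of one layer. Let $\varrho$ be the corresponding Bloch density, normalized to cell average $\langle\varrho\rangle=1$.

\textit{Theorem 3.} The binding energy $B=E_0-E_{\min}/N$ never exceeds $b$. For any fixed $V_0$, as $\theta\to0$ and $N\to\infty$,
\begin{equation}
\liminf\frac Bb\ge S(V_0)\equiv\langle\varrho^2\rangle\exp\Big(-\frac{\langle\varrho^2\ln\varrho\rangle}{\langle\varrho^2\rangle}\Big). \label{S}
\end{equation}

The function $S$ is continuous and positive, with $S(0)=1$. In a deep lattice $\varrho$ becomes Gaussian in each well, and $S\to\sqrt e/2\approx0.82$. Thus no fixed depth unbinds the liquid at small enough angle. This statement does not cover $V_0\to\infty$ at fixed $\theta$. Like our other results, it concerns the functional (\ref{E}), whose local treatment of quantum fluctuations is least reliable in deep lattices.

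To summarize, a large Moiré droplet at small twist angle has a sharp capillary transition at $V_c\propto\sqrt\theta$. Above it the Moiré contrast is complete, however weak the lattice, and the cloud spreads by splitting into drops of undiminished density. Since $V_c^2\propto\tau$, locating the transition would measure the surface tension of the quantum liquid. Several questions remain. Our estimates do not fix the angle below which the step becomes sharp, the arrangement of the occupied cells, or the phase coherence between drops. The last of these bears on the Moiré insulator suggested in Ref.~\cite{LZC}. It would also be interesting to look for hysteresis in a lattice ramp, and for a similar breakup into filaments in three dimensions.

\clearpage
\onecolumngrid
\begin{center}{\large\bfseries Supplementary Materials}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

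Sections I--III prepare the proof of Theorem 1, which is completed in Sec.~IV. Theorems 2 and 3 are proved in Secs.~V and VI. We use the Modica--Mortola treatment of interfaces\cite{Modica} and a factorization of the wavefunction in the spirit of Ref.~\cite{LM}. Related scalar problems with periodic forcing were studied in Refs.~\cite{DLN,GN}. Standard facts on perimeter (the coarea formula, the isoperimetric inequality, compactness and smooth approximation) can be found in Ref.~\cite{Maggi}.

We write $\epsilon=V_0/E_R$ and $A=N/n_0$, and assume $\theta\le\pi/4$. Constants implied by $O(\cdot)$ and $\lesssim$ may depend on $m,k,\Delta,g_{\sigma\sigma'}$ and on fixed trial shapes. In Secs.~I--V they do not depend on $\theta$, $V_0$, $N$ or the state.

\section*{I.\ \ \ Double-well form and surface tension}

Let $Q(n)=\frac12\sum g_{\sigma\sigma'}n_\sigma n_{\sigma'}$ and $d=u_\up-u_\dn$. Then
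\begin{equation}
(n_\up,n_\dn)=n_0s\,(c_\up,c_\dn)+n_0d\,(c_\up p_\dn,-c_\dn p_\up),\qquad f=f_0s.
\end{equation}
Equation (\ref{ratio}) says that $\nabla Q(c)$ is parallel to $\nabla f$. Since $f$ vanishes on the second vector, $Q$ has no $sd$ term. Its $d^2$ term is $bn_0Kd^2$, with
\begin{equation}
K=\frac{n_0}{2b}\,c_\up c_\dn p_\up p_\dn\,(g_{\up\up}+g_{\dn\dn}+2|g_{\up\dn}|). \label{K}
\end{equation}
By Eq.~(\ref{f0}), its $s^2$ term and the Lee-Huang-Yang term add up to $bn_0s^2(\ln s-1)$. This proves Eq.~(\ref{W}).

Replacing $\psi_\sigma$ by $|\psi_\sigma|$ keeps the densities and does not raise the energy. We therefore put $\psi_\sigma=\sqrt{c_\sigma n_0}\,\phi_\sigma$, with $\phi_\sigma\ge0$ and $u_\sigma=\phi_\sigma^2$. The constraints become $\int u_\up=\int u_\dn=A$, and
\begin{equation}
\frac EN=V_0-b+\frac FA,\qquad F[\phi]=\int\Big\{\sum_\sigma c_\sigma\Big(\frac{|\nabla\phi_\sigma|^2}{2m}+v_\sigma u_\sigma\Big)+bW(u)\Big\}.
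\end{equation}
We denote by $F_0$ the same functional with $v_\sigma=0$. The Hessian of $W$ at $\one$ is the positive definite matrix
\begin{equation}
H=2K\begin{pmatrix}1&-1\\-1&1\end{pmatrix}+pp^{T}.
\end{equation}
Also $w(s)\simeq s$ at small $s$ and $w(s)\simeq s^2\ln s$ at large $s$. For $y\in[0,\infty)^2$ it follows that
\begin{equation}
W(y)\gtrsim\begin{cases}|y-\one|^2,&|y-\one|\le1/2\quad\text{(inner region)},\\ |y|+|y|^2\ln(2+|y|),&|y-\one|>1/2\quad\text{(outer region)}.\end{cases}\label{Wlow}
\end{equation}

For $\chi\in[0,\infty)^2$ write $y_\sigma=\chi_\sigma^2$. Let $\Gamma(\chi)$ be the infimum of the one-dimensional energy $\int dz\,[\sum_\sigma c_\sigma(\chi_\sigma')^2/2m+bW(y)]$ over Lipschitz profiles that join $0$ to $\chi$ on a finite interval. By definition $\tau=\Gamma(\one)$, which is positive. Appending a linear piece of optimal length to a profile shows that
\begin{equation}
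|\Gamma(\chi)-\Gamma(\tilde\chi)|\le2\Big[\frac{b\max W}{2m}\sum_\sigma c_\sigma(\chi_\sigma-\tilde\chi_\sigma)^2\Big]^{1/2}, \label{Lip}
\end{equation}
where the maximum is taken on the segment from $\chi$ to $\tilde\chi$. Define the local liquid fraction $\zeta=\min\{\Gamma(\chi)/\tau,1\}$. Equation (\ref{Lip}) gives
\begin{equation}
0\le\zeta\lesssim|y|,\qquad 1-\zeta\lesssim|y-\one|^2\ \text{ in the inner region}. \label{zeta}
\end{equation}
For a field $\chi(\bm r)$, Eq.~(\ref{Lip}) bounds $\tau|\nabla\zeta|$ by twice the geometric mean of the two terms in the energy density. Hence
\begin{equation}
F_0[\chi]\ge\tau\int|\nabla\zeta|. \label{MM}
\end{equation}

To estimate $\tau$, let $\rho=\sum_\sigma c_\sigma y_\sigma$. The kinetic term is at least $[(\sqrt\rho)']^2/2m$, and $s-\rho=(p_\up-c_\up)d$. For $\rho\le1$ we have $w(s)\ge w(\rho)-|s-\rho|$, because $|w'|\le1$ on $[0,1]$ and $w\ge w(1)=0$. Thus $W\ge w(\rho)-\delta_0$, with $\delta_0=(p_\up-c_\up)^2/4K$. Using profiles with $\chi_\up=\chi_\dn$ for the upper bound, we obtain
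\begin{equation}
\int_0^1\sqrt{\frac{[w(\rho)-\delta_0]_+}{\rho}}\,d\rho\le\frac{\tau}{\sqrt{b/2m}}\le\int_0^1\sqrt{\rho\ln\rho-\rho+1}\,d\rho\approx0.42.
\end{equation}
The bounds coincide for $g_{\up\up}=g_{\dn\dn}$. For $^{39}$K, $\delta_0\approx4\times10^{-4}$ and they differ by about one percent.

\section*{II.\ \ \ Effective Moiré potential}

Let $\hat c={\rm diag}(c_\up,c_\dn)$, $M=4E_R\hat c+2bH$ and $T=\hat cM^{-1}\hat c$. We define
\begin{equation}
e_2=\frac{V_0^2}{4}(T_{\up\up}+T_{\dn\dn}),\qquad
U=\frac{V_0^2}{4}T_{\up\dn}=\frac{V_0^2\,c_\up c_\dn b\,(2K-p_\up p_\dn)}{16\,[2E_R^2c_\up c_\dn+bK(2E_R+b)+bE_R(c_\up p_\dn^2+c_\dn p_\up^2)]}. \label{Uexact}
\end{equation}
The ratio $U/V_0^2$ is positive for $K>1/8$. Setting $bK\simeq c_\up c_\dn f_0/2$ and dropping the remaining terms in $b$ gives Eq.~(\ref{U}).

The linear response of the liquid to the lattice is $\alpha=-M^{-1}\hat cv$. Both $\alpha$ and $\nabla\alpha$ are $O(\epsilon)$. For an arbitrary state we write $\phi_\sigma=e^{\alpha_\sigma}\chi_\sigma$, and form $y$ and $\zeta$ from this $\chi$.

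\textit{Lemma 1.} For small $\epsilon$, every state of finite energy satisfies
\begin{align}
F[\phi]&=[1+O(\epsilon)]F_0[\chi]-\int(e_2+Uh)\zeta+O(\epsilon^3)A, \label{red}\\
\int|u_\sigma-\zeta|&\lesssim\epsilon A+\sqrt{AF_0[\chi]}. \label{mass}
\end{align}

\textit{Proof.} For each component, integration by parts gives
\[
\int|\nabla\phi_\sigma|^2=\int\big[e^{2\alpha_\sigma}|\nabla\chi_\sigma|^2-u_\sigma(\nabla^2\alpha_\sigma+|\nabla\alpha_\sigma|^2)\big].
\]
Since $-\nabla^2\alpha/2m=4E_R\alpha$, we have $\hat c(v-\nabla^2\alpha/2m)=-2bH\alpha$. Therefore, exactly,
\begin{equation}
F=\int\Big\{\sum_\sigma c_\sigma e^{2\alpha_\sigma}\frac{|\nabla\chi_\sigma|^2}{2m}+bW(y)+\Phi(\bm r,y)\Big\},\qquad
\Phi=bW(u)-bW(y)-2b\,u\cdot H\alpha-\sum_\sigma c_\sigma u_\sigma\frac{|\nabla\alpha_\sigma|^2}{2m},
\end{equation}
where $u_\sigma=e^{2\alpha_\sigma}y_\sigma$.

In the inner region $\Phi$ is smooth in $y$, with Hessian $O(\epsilon)$. At $y=\one$ its gradient is $O(\epsilon^2)$, since $\nabla W(e^{2\alpha})=2H\alpha+O(\epsilon^2)$. Its value there is $P+O(\epsilon^3)$, with
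\begin{equation}
P(\bm r)=-2b\,\one\cdot H\alpha-2b\,\alpha\cdot H\alpha-\sum_\sigma c_\sigma\frac{|\nabla\alpha_\sigma|^2}{2m}=O(\epsilon).
\end{equation}
Taylor's formula and Eq.~(\ref{zeta}) then give $|\Phi-P\zeta|\lesssim\epsilon^3+\epsilon^2|y-\one|+\epsilon|y-\one|^2\lesssim\epsilon^3+\epsilon|y-\one|^2$. In the outer region, the bound $|\nabla W(y)|\lesssim1+|y|\ln(2+|y|)$ gives $|\Phi|+|P\zeta|\lesssim\epsilon[|y|+|y|^2\ln(2+|y|)]$. By Eq.~(\ref{Wlow}), in both regions
\begin{equation}
|\Phi-P\zeta|\lesssim\epsilon W(y)+\epsilon^3|y|. \label{point}
\end{equation}

We now extract the slow part of $P$. The identities $|\nabla\alpha_\sigma|^2/2m=4E_R\alpha_\sigma^2+\nabla^2(\alpha_\sigma^2)/4m$ and $\alpha\cdot M\alpha=v\cdot Tv$ give
\begin{equation}
P=-2b\,\one\cdot H\alpha-v\cdot Tv-\sum_\sigma c_\sigma\frac{\nabla^2(\alpha_\sigma^2)}{4m}.
\end{equation}
The product $v_\sigma^2$ contains the constant $V_0^2/4$. The product $v_\up v_\dn$ contains $V_0^2h/8$, which comes from the wave vectors $\bm G_{\up j}-\bm G_{\dn j}$. The finitely many other harmonics in the first two terms of $P$ have wave numbers larger than $k$, and the last term is a divergence. Hence
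\[
P=-e_2-Uh+\nabla\cdot\bm Z,\qquad|\bm Z|\lesssim\epsilon.
\]
By Eq.~(\ref{MM}), $|\int\zeta\,\nabla\cdot\bm Z|\lesssim\epsilon\int|\nabla\zeta|\lesssim\epsilon F_0[\chi]$. Together with Eq.~(\ref{point}) and $\int|y|\lesssim A$, this proves Eq.~(\ref{red}).

Finally, $|y_\sigma-\zeta|\lesssim|y-\one|$ in the inner region and $|y_\sigma-\zeta|\lesssim|y|$ in the outer one. By Eq.~(\ref{Wlow}), $|u_\sigma-\zeta|\lesssim\epsilon|y|+\sqrt{|y|W(y)}$ everywhere. The Cauchy--Schwarz inequality gives Eq.~(\ref{mass}). $\square$

\section*{III.\ \ \ Reflection inequality and the constant $\kappa$}

In this section lengths are measured in units of $1/q$, so that $h=\cos X+\cos Y$. The suprema in Eq.~(\ref{kl}) run over sets of positive area and finite perimeter in the plane. Since $D$ is convex, shrinking and smoothing show that smooth sets with closure in $D$ give the same values.

\textit{Lemma 2.} If $\zeta\ge0$ and $\nabla\zeta$ are integrable on the plane, then
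\begin{equation}
\Lambda\int h\zeta-\int|\nabla\zeta|\le\lambda(\Lambda)\int_{h>0}\zeta. \label{refl}
\end{equation}
In particular, $\int h\zeta\le\kappa\int|\nabla\zeta|$.

\textit{Proof.} Fold $\zeta$ onto the torus $\mathbb T$ of side $2\pi$ and make it even:
\[
\bar\zeta(\bm X)=\frac12\sum_{\bm j\in\mathbb Z^2}\big[\zeta(\bm X+2\pi\bm j)+\zeta(-\bm X+2\pi\bm j)\big].
\]
This preserves $\int\zeta$, $\int h\zeta$ and $\int_{h>0}\zeta$, and it does not increase $\int|\nabla\zeta|$. The reflection ${\cal R}(X,Y)=(\pi-Y,\pi-X)$ reverses the sign of $h$, and $D$ and ${\cal R}D$ tile $\mathbb T$. Modulo $2\pi$, it fixes the points on the sides $X+Y=\pm\pi$ of $D$. It maps the points on the sides $X-Y=\pm\pi$ to their negatives. Therefore the function
\[
\eta=[\bar\zeta-\bar\zeta\circ{\cal R}]_+\quad\text{on }D
\]
has zero trace on $\partial D$, and we extend it by zero. It satisfies $0\le\eta\le\bar\zeta$ and $\int|\nabla\eta|\le\int_{\mathbb T}|\nabla\bar\zeta|$. Since $h\ge0$ on $D$,
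\[
\int_{\mathbb T}h\bar\zeta=\int_Dh\,(\bar\zeta-\bar\zeta\circ{\cal R})\le\int h\eta.
\]
Apply the definition of $\lambda$ to each level set $\{\eta>t\}$, and integrate over $t>0$ with the coarea formula. This gives the second inequality in the chain
\begin{equation}
\Lambda\int h\zeta-\int|\nabla\zeta|\le\Lambda\int h\eta-\int|\nabla\eta|\le\lambda\int\eta\le\lambda\int_{h>0}\zeta. \label{chain}
\end{equation}
The last claim of the lemma is the case $\Lambda=1/\kappa$, where $\lambda=0$. $\square$

We record three properties of $\lambda$. It is Lipschitz continuous, because $|h|\le2$. It satisfies $\lambda/\Lambda\to2$ as $\Lambda\to\infty$, as small disks at the origin show. Finally, the isoperimetric inequality and $|D|=2\pi^2$ give $\Per\Omega/|\Omega|\ge\sqrt{2/\pi}$, so that
\begin{equation}
\lambda=0\quad(\kappa\Lambda\le1),\qquad\lambda\ge\sqrt{2/\pi}\,(\kappa\Lambda-1)\quad(\kappa\Lambda>1). \label{kink}
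\end{equation}

We now prove Eq.~(\ref{kappa}). A centered disk of radius $R$ has $\int_\Omega h/\Per\Omega=2J_1(R)$, where $J_n$ is the Bessel function. The disk with $R=1.84$ lies in $D$ and gives $\kappa>1.163$. For the upper bound we use a flow, as in Ref.~\cite{Strang}: if $\nabla\cdot\bm z=h$, the divergence theorem gives $\kappa\le\max_{\bar D}|\bm z|$. In polar coordinates $(r,\varphi)$ we have $h=2J_0(r)+4\sum_{l\ge1}J_{4l}(r)\cos4l\varphi$, so we may take
\begin{equation}
z_r=2J_1(r),\qquad z_\varphi=r\sum_{l\ge1}\frac{J_{4l}(r)}{l}\sin4l\varphi.
\end{equation}
On $\bar D$ we have $r\le\pi$, and the bound $|J_n(r)|\le(r/2)^n/n!$ gives $|z_\varphi|\le r^5/380$. On $[0,\pi]$ the function $J_1$ is nonnegative and has a single maximum, near $1.84$. Its standard values give the following upper bounds.
\begin{center}
\begin{tabular}{c|ccccc}
$r$&$[0,2]$&$[2,2.3]$&$[2.3,2.7]$&$[2.7,3]$&$[3,\pi]$\\ \hline
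$J_1$&0.5819&0.5768&0.5399&0.4417&0.3391\\
$|\bm z|^2$&1.3616&1.360&1.309&1.190&1.109
\end{tabular}
\end{center}
Every entry in the last row is below $1.167^2=1.3618\ldots$, so $\kappa<1.167$.

\section*{IV.\ \ \ Ground-state energy and contrast}

We return to physical lengths and prove Theorem 1. Put $\omega=\tau q+U$ and $\tilde F=F+e_2A$. Then $\omega\to0$ and $q+\epsilon^2\lesssim\omega$.

\textit{Upper bound.} Fix $\delta>0$ and a profile $\chi_*(z)$ that goes from $0$ at $z=0$ to $\one$ at $z=\ell$ with energy at most $\tau+\delta$. Continue it by $\one$ for $z>\ell$. We fill a region $\Sigma$ of area $A$, chosen in one of two ways.

(a) $\Sigma$ is a single disk.

(b) Fix a smooth set $\Omega$ with closure in $D$. Then $\Sigma$ consists of $J=\lceil q^2A/|\Omega|\rceil$ copies of $\Omega/q$, placed in different Moiré cells. Each copy is shrunk about the center of its cell by a factor $1-O(1/J)$, so that the total area is $A$. Note that $J\to\infty$.

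In both cases $\Per\Sigma\lesssim qA$, and the radii of curvature of $\partial\Sigma$ diverge. The field $\chi^0(\bm r)=\chi_*({\rm dist}(\bm r,\mathbb R^2\setminus\Sigma))$ therefore satisfies $F_0[\chi^0]\le[\tau+\delta+o(1)]\Per\Sigma$.

We must still impose the two normalizations. Since $\int\alpha_\sigma y^0_\sigma=(4k^2)^{-1}\int\nabla\alpha_\sigma\cdot\nabla y^0_\sigma=O(\epsilon\Per\Sigma)$, we have
\[
\int e^{2\alpha_\sigma}y^0_\sigma=A+O(\Per\Sigma)+O(\epsilon^2)A=A\,[1+O(\omega)].
\]
Both constraints are thus met by $\chi_\sigma=t_\sigma\chi^0_\sigma$, with constants $t_\sigma=1+O(\omega)$. This rescaling changes $F_0$ by $O(\omega^2)A$ in the bulk, where $W$ is at its minimum, and by $O(\omega)\Per\Sigma$ in the boundary layer. The resulting $\zeta$ differs from the indicator function of $\Sigma$ by $o(A)$ in $L^1$. Lemma 1 now gives
\begin{equation}
\tilde F\le(\tau+\delta)\Per\Sigma-U\int_\Sigma h+o(\omega)A.
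\end{equation}
In case (a), $\Per\Sigma=o(qA)$ and $|\int_\Sigma h|\le\sqrt2\Per\Sigma/q=o(A)$, so $\tilde F\le o(\omega)A$. In case (b),
\[
\frac{\tilde F}{A}\le\frac{(\tau+\delta)q\Per\Omega-U\int_\Omega h}{|\Omega|}+o(\omega).
\]
Choose $\delta$ small and $\Omega$ nearly optimal for the limiting value of $\Lambda$. If that value is infinite, choose a small centered disk. The two cases together yield
\begin{equation}
\inf\tilde F/A\le-\tau q\lambda(\Lambda)+o(\omega). \label{upper}
\end{equation}

\textit{Lower bound.} It suffices to consider states with $\tilde F\le o(\omega)A$. For these, Eq.~(\ref{red}) and $\int\zeta\lesssim A$ give $F_0[\chi]\lesssim\omega A$. Equation (\ref{mass}) then gives $\int|u_\sigma-\zeta|=o(A)$. In particular,
\[
\int\zeta=A+o(A),\qquad\int_{h>0}\zeta=A\,\frac{N_+}{N}+o(A).
\]
Inserting these estimates in Eq.~(\ref{red}), and using Eq.~(\ref{MM}) and then Lemma 2, we find
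\begin{equation}
\tilde F\ge\tau\int|\nabla\zeta|-U\int h\zeta-o(\omega)A\ge-\tau q\lambda(\Lambda)\,\frac{N_+}{N}\,A-o(\omega)A. \label{lower}
\end{equation}
Since $N_+\le N$, this matches Eq.~(\ref{upper}) and proves Eq.~(\ref{main}).

\textit{Contrast.} Consider states whose energy per atom is within $o(\omega)$ of the infimum. Equations (\ref{upper}) and (\ref{lower}) give $\tau q\lambda\,N_-/N=o(\omega)$. If $\lim\kappa\Lambda>1$, Eq.~(\ref{kink}) shows that $\tau q\lambda/\omega=\lambda/(1+\Lambda)$ stays away from zero. Hence $N_-/N\to0$ and ${\cal C}\to1$.

If $\lim\kappa\Lambda<1$, then $\omega\lesssim q$. The first inequality in Eq.~(\ref{lower}) and the last claim of Lemma 2 give $(1-\kappa\Lambda)\int|\nabla\zeta|=o(qA)$. By the Poincaré inequality on $\mathbb T$, the folded function $\bar\zeta$, normalized to unit integral, tends to a constant in $L^1$. The regions $h>0$ and $h<0$ have equal areas, so ${\cal C}\to0$. $\square$

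\section*{V.\ \ \ Size of the drops and of the cloud}

We prove Theorem 2, again measuring lengths in units of $1/q$. Let $\Lambda>1/\kappa$ be the limiting value. By the definition of $\lambda$,
\[
{\cal G}(\Omega)\equiv\Per\Omega-\int_\Omega(\Lambda h-\lambda)\ge0\qquad\text{for all }\Omega\subset D.
\]
The perimeter is submodular, so ${\cal G}(\Omega\cup\Omega')+{\cal G}(\Omega\cap\Omega')\le{\cal G}(\Omega)+{\cal G}(\Omega')$. It is also lower semicontinuous. The sets with ${\cal G}=0$ are therefore closed under countable unions. As for ordinary Cheeger sets\cite{Cheeger}, there is a largest one up to null sets, which we call $\Omega_*$.

On $D$ the function $h=2\cos\frac{X+Y}{2}\cos\frac{X-Y}{2}$ is log-concave, so $D\cap\{h\ge\lambda/\Lambda\}$ is convex. Intersection with a convex set does not increase the perimeter. Here it would make ${\cal G}(\Omega_*)$ negative unless
\begin{equation}
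\Omega_*\subset\{h\ge\lambda/\Lambda\}. \label{inside}
\end{equation}
Since $\lambda>0$, the set $\Omega_*$ lies at a positive distance from $\partial D$.

Now take the states of Theorem 1 and divide Eq.~(\ref{chain}) by $\int\zeta$. By Eqs.~(\ref{upper}) and (\ref{lower}), every member of the chain tends to $\lambda$. The normalized functions $\eta$ then have integrals tending to one and bounded total variation. Any subsequence thus has a further subsequence that converges in $L^1$. Its limit $\eta_\infty$ has unit integral and satisfies $\int_0^\infty{\cal G}(\{\eta_\infty>t\})\,dt\le0$. Almost all level sets of $\eta_\infty$ therefore lie in $\Omega_*$, and in particular $|\Omega_*|>0$. Since $\eta\le\bar\zeta$, the normalized $\bar\zeta$ has the same limit. So all but $o(N)$ atoms lie in the translates of $\Omega_*$.

In Sec.~IV we found $F_0[\chi]=o(A)$. By Eq.~(\ref{Wlow}), for any fixed $\delta>0$ only $o(N)$ atoms lie where $|y-\one|>\delta$. This proves the statement about the density.

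Up to $o(N)$ atoms, the cloud thus has density at most $n_0[1+o(1)]$ on a periodic set of area fraction $\vartheta=|\Omega_*|/4\pi^2<1/2$. Its second moment about any point is smallest when it fills this set inside a disk centered at that point. The disk contains a diverging number of cells, so $\bar\sigma^2\ge[1-o(1)]N/(2\pi n_0\vartheta)$. This is Eq.~(\ref{size}).

For large $\Lambda$, use $2-h\le r^2/2$ and a trial disk of radius $R_*=(4/\Lambda)^{1/3}$. This gives
\[
2\Lambda-\lambda\le\frac{2}{R_*}+\frac{\Lambda R_*^2}{4}=\frac{3}{R_*}.
\]
By Eq.~(\ref{inside}), $\Omega_*$ shrinks to the origin, so $2-h=[1-o(1)]r^2/2$ on it. Write $|\Omega_*|=\pi R^2$. At fixed area, a centered disk minimizes both the perimeter and $\int r^2$. Hence ${\cal G}(\Omega_*)=0$ implies
\[
2\Lambda-\lambda\ge\frac2R+[1-o(1)]\frac{\Lambda R^2}{4}.
\]
With $t=R/R_*$, the two bounds give $2/t+[1-o(1)]t^2\le3$. This forces $t\to1$. $\square$

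\section*{VI.\ \ \ Binding energy at arbitrary lattice depth}

We prove Theorem 3. Constants may now depend on the fixed $V_0$. The single-particle energy is at least $NE_0$. Since $W\ge0$, the interaction energy is at least $-Nb$. Thus $B\le b$.

For the lower bound, choose a radius $R\to\infty$ with $\theta R\to0$ and $R^2/A\to0$. Let $\chi(r)$ equal one for $r\le R-a$ and fall linearly to zero at $r=R$. Put $t_*=\exp(-\langle\varrho^2\ln\varrho\rangle/\langle\varrho^2\rangle)$, and pick $J=\lceil A/(\pi R^2t_*)\rceil$ distinct Moiré sites $\bm r_i\in a_M\mathbb Z^2$. The trial state is
\begin{equation}
\phi_\sigma(\bm r)=\sqrt{t\,\varrho_\sigma(\bm r)}\sum_{i=1}^J\chi(|\bm r-\bm r_i|),
\end{equation}
where $\varrho_\sigma$ is the Bloch density of layer $\sigma$. The drops are disjoint because $R/a_M\to0$.

At each site $\bm G_{\up j}\cdot\bm r_i\equiv\bm G_{\dn j}\cdot\bm r_i$ modulo $2\pi$. A rotation by $\theta$ about $\bm r_i$ therefore maps one lattice onto the other. It follows that the two components have equal norms, so a single constant $t$ meets both constraints, and $t\to t_*$. It also follows that $u_\up-u_\dn=O(\theta R)\to0$ uniformly.

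Because $\sqrt{\varrho_\sigma}$ solves the Schrödinger equation with energy $E_0$, each drop satisfies
\[
\int\Big[\frac{|\nabla(\sqrt{\varrho_\sigma}\chi)|^2}{2m}+(V_\sigma-E_0)\varrho_\sigma\chi^2\Big]=\int\varrho_\sigma\frac{|\nabla\chi|^2}{2m}=O(R).
\]
The single-particle energy per atom is thus $E_0+O(1/R)$. Averages over a drop tend to cell averages as $R\to\infty$, so the interaction energy per atom tends to
\begin{equation}
\frac{b}{t_*}\big\langle t_*^2\varrho^2\,[\ln(t_*\varrho)-1]\big\rangle=-b\,t_*\langle\varrho^2\rangle=-b\,S(V_0).
\end{equation}
This proves Eq.~(\ref{S}). $\square$

For $V_0\to\infty$ the Bloch density takes the harmonic-oscillator form $\varrho_0e^{-r^2/l^2}$ in each well. For this form $\langle\varrho^2\rangle=\varrho_0/2$ and $\langle\varrho^2\ln\varrho\rangle/\langle\varrho^2\rangle=\ln\varrho_0-1/2$, which gives the limit $S\to\sqrt e/2$ quoted in the main text.

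\end{document}
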